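\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Non-uniqueness for the extended conformal thin sandwich equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the extended conformal thin sandwich equations in vacuum with maximal slicing. In 2005, Pfeiffer and York found numerically that this system can have a second solution, containing a black hole, for arbitrarily small free data. We prove that this phenomenon occurs and that it is generic. On Euclidean $\R^3$, for an open and dense set of profiles $u\in H^s$, the data $\lambda u$ admit a second branch of solutions for all small $\lambda>0$. Its mass is asymptotic to a multiple of $\lambda^{-1/3}$, and it contains outer trapped spheres. For a residual set of profiles there are infinitely many solutions at every small amplitude. Uniqueness also fails on every scalar-flat asymptotically Euclidean background. The proof treats the system as an $\e$-regularization of a singular problem with finite-energy solutions, and Harnack's inequality provides estimates independent of $\e$. Finally, on $\R^3$ we show that no solution exists for large amplitudes unless the profile is pure gauge.
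\end{abstract}
\maketitle

\section{Introduction}

An initial data set for the vacuum Einstein equations is a Riemannian $3$-manifold $(M,\widehat g)$ with a symmetric tensor $K$ satisfying the constraint equations. When the slice is maximal, that is, $\tr K=0$, these are
\[
R_{\widehat g}=|K|_{\widehat g}^2,\qquad \dv_{\widehat g}K=0 .
\]
In the conformal thin sandwich method of York \cite{York}, one prescribes a metric $g$ conformal to $\widehat g$, its trace-free time derivative, and a conformal lapse. In the \emph{extended conformal thin sandwich} (XCTS) method \cite{PY03}, the lapse is instead determined by prescribing $\partial_t\tr K$. This version is widely used in numerical relativity, in particular for binary black holes and neutron stars.

Let the time derivative of $g$ be $\lambda u$, with a profile $u$ and an amplitude $\lambda>0$. For $\tr K=\partial_t\tr K=0$, the XCTS system is
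\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
-8\Delta\psi+R_g\psi&=|A|^2\psi^{-7},\\
-8\Delta\chi+R_g\chi&=-7|A|^2\psi^{-8}\chi,\\
\dv A&=0,\qquad\text{where } A:=\frac{\psi^7}{2\chi}\,(L\beta-\lambda u).
\end{aligned}
\right.
\end{equation}
Here $(L\beta)_{ij}=\nabla_i\beta_j+\nabla_j\beta_i-\frac23(\dv\beta)g_{ij}$. The unknowns are the positive functions $\psi,\chi$ and the shift vector $\beta$, with $(\psi,\chi,\beta)\to(1,1,0)$ at infinity. The resulting data are $\widehat g=\psi^4g$ and $K=\psi^{-2}A$, and the lapse is $\chi/\psi$.

Pfeiffer and York \cite{PY05} solved \eqref{eq:main} numerically for a family of gravitational waves and found two branches of solutions. As the amplitude decreases, the lower branch tends to Minkowski data. The upper branch appears to exist for arbitrarily small amplitudes, has increasing mass, and eventually contains an apparent horizon. They noted that no rigorous result on existence or uniqueness was available. Baumgarte, \'O Murchadha and Pfeiffer \cite{BOP} exhibited two branches for a scalar model equation; see also \cite{HK,HM}. Walsh \cite{Walsh} derived a local branching for the XCTS system itself, assuming that there is a solution whose linearization has a one-dimensional kernel and that certain coefficients do not vanish. The practical consequences for numerical schemes are discussed in \cite{CC}. The non-uniqueness theorems for the ordinary conformal method, such as \cite{Maxwell11,Nguyen}, concern nonconstant mean curvature and do not apply here. To our knowledge, neither the existence of the upper branch nor the failure of uniqueness for \eqref{eq:main} has been proved.

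In this paper we prove both. Except in Theorem \ref{th:curved}, $(M,g)$ is Euclidean $\R^3$. All tensors are symmetric and trace-free, and a \emph{TT tensor} is one that is also divergence-free. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\dot H^1=\{\beta\in L^6:\nabla\beta\in L^2\}$. The space of bounded continuous functions is $C_b$, and $C_0$ is the subspace of those vanishing at infinity.

\begin{Def}\label{def:sol}
Let $u\in H^2$. A \emph{solution} of \eqref{eq:main} is a triple with $\psi,\chi>0$, $\psi-1,\chi-1\in C_0$ and $\beta\in\dot H^1$ that satisfies the equations in the sense of distributions. Its ADM mass is
\[
m=-\frac1{2\pi}\lim_{r\to\infty}\int_{|x|=r}\partial_r\psi=\frac1{16\pi}\int_{\R^3}|A|^2\psi^{-7}.
\]
An \emph{upper branch} for $u$ on $(0,\lambda_1]$ is a family of solutions $(\psi_\lambda,\chi_\lambda,\beta_\lambda)$, continuous from $(0,\lambda_1]$ to $C_b\times C_b\times\dot H^1$, with the following properties as $\lambda\to0$.
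\begin{enumerate}[label=(U\arabic*)]
\item $\lambda^{1/3}\psi_\lambda\to\Psi$ uniformly and $\lambda^{4/3}A_\lambda\to A_0$ in $L^2$. The function $\Psi$ is comparable to $\langle x\rangle^{-1}$ and is a finite-energy solution of the Lichnerowicz equation:
\[
-8\Delta\Psi=|A_0|^2\Psi^{-7},\qquad \int_{\R^3}|\nabla\Psi|^2+|A_0|^2\Psi^{-6}<\infty .
\]
\item $\lambda^{1/3}m_\lambda$ has a finite positive limit.
\item Some fixed coordinate sphere is outer trapped for all small $\lambda$. That is, its outward null expansion $\theta^+$ with respect to $(\widehat g,K)$ is negative.
\end{enumerate}
\end{Def}

Solutions are smooth when $u$ is smooth (Lemma \ref{lem:reg}). Our main theorem is the following.

\begin{Th}\label{th:main}
There are $\eta,C>0$ such that the following holds for every integer $s\ge2$ and for $s=\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $u\in H^s$ and $\lambda\|u\|_{H^1}\le\eta$, then \eqref{eq:main} has a solution with
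\[
m+\|\psi-1\|_{L^\infty}+\|\chi-1\|_{L^\infty}\le C\lambda^2\|u\|_{H^1}^2 .
\]
\item Every $u$ in an open dense subset of $H^s$ has an upper branch on $(0,\eta/\|u\|_{H^1}]$. At each amplitude, it differs from the solution in (i).
\item For every $u$ in a dense $G_\delta$ subset of $H^s$ and every $\lambda\in(0,\eta/\|u\|_{H^1}]$, the system \eqref{eq:main} has infinitely many solutions. They lie on upper branches, and their masses are unbounded.
\end{enumerate}
If $u\in C_c^\infty$, then on any upper branch and for all small $\lambda$ the data contain a smooth closed marginally outer trapped surface enclosing the sphere in (U3).
\end{Th}

Density in Theorem \ref{th:main} is obtained by small perturbations placed far away. One can also perturb in any prescribed ball.

\begin{Th}\label{th:local}
Let $u_0\in C_c^\infty$ and let $B$ be a ball. There are profiles $u\in C_c^\infty$, equal to $u_0$ outside $B$ and arbitrarily close to $u_0$ in $H^3$, such that every profile in an $H^2$-neighbourhood of $u$ has an upper branch on some interval $(0,\lambda_1]$.
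\end{Th}

Conformal flatness is not needed for uniqueness to fail.

\begin{Th}\label{th:curved}
Let $(M,g)$ be a smooth, connected, scalar-flat, asymptotically Euclidean $3$-manifold with one end. There are a compact set $D$ and smooth tensors $u_i$ supported in $D$, with $u_i\to0$ in $C^\infty$, for which \eqref{eq:main} with $\lambda=1$ has two solutions. One converges uniformly to $(1,1,0)$, and the other satisfies $\inf_D\psi\to\infty$.
\end{Th}

\begin{Rem}
We add three comments on the scope of these results.
\begin{enumerate}[label=(\roman*)]
\item The system \eqref{eq:main} is conformally covariant, and every asymptotically Euclidean conformal class that carries maximal vacuum data contains a scalar-flat metric \cite{Maxwell05}. So Theorem \ref{th:curved} covers all such classes.
\item A TT tensor $u$ is the velocity of a linearized wave whose metric perturbation vanishes at $t=0$. Theorems \ref{th:main} and \ref{th:local} thus concern the construction of \cite{PY05} for waves of this kind. We do not treat the particular wave computed there, for which $g$ also varies with the amplitude.
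\item We do not decide whether every profile that is not pure gauge has an upper branch, and we do not study how the branches meet.
\end{enumerate}
\end{Rem}

\begin{Ex}
Some profiles must be excluded. If $u=L\beta_0$ with $\beta_0\in\dot H^1$, then every solution satisfies $\int2\chi\psi^{-7}|A|^2=\int L(\beta-\lambda\beta_0)\cdot A=0$. Hence $(1,1,\lambda\beta_0)$ is the only solution.
\end{Ex}

We now describe the method. Put $\e=\lambda^{1/3}$ and $\e\psi=\e+v$. After rescaling $A$, the first equation in \eqref{eq:main} becomes $-8\Delta v=|A|^2(\e+v)^{-7}$ with $v\to0$ at infinity. The amplitude is therefore a parameter regularizing a singular term, and the upper branch should converge to a finite-energy solution of the singular problem. Regularization of the Lichnerowicz equation was used on closed manifolds by Hebey, Pacard and Pollack \cite{HPP}. Our starting point is the noncompact version due to Bieganowski, d'Avenia and Schino \cite{BDS}. There, a global integrability condition on the singular coefficient controls the energy, and Harnack's inequality gives local lower bounds independent of $\e$. We use both ideas.

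The coupling with the lapse and the shift requires three further steps. First, we take $A$ as the only unknown. The system then says that $A$ is a critical point, among TT tensors, of the mass plus a linear term. Second, at $\e=0$ the mass is analytic and homogeneous of degree $1/4$, and we deduce that its Hessian is nondegenerate somewhere. Third, we continue such a point to $\e>0$ in a critical Lorentz norm. In that norm, any given compactly supported profile is a small perturbation of a suitably placed weak wave, which yields density.

Several ingredients have precedents. Solving for $\psi$, $\chi$ and $\beta$ in turn once $A$ is known is the basis of the numerical scheme in \cite{CC}. The role of the mass as a reduced Hamiltonian is classical \cite{CBFM}. The growth of the mass and the appearance of trapped surfaces when a TT tensor is scaled up were studied in \cite{BO}. The second step adapts the classical argument that the leaves of a nullity distribution are flat \cite{HN}.

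Our last result shows that a bound on the amplitude is necessary, and that no family of solutions can grow faster on compact sets than the rate in (U1).

\begin{Th}\label{th:non}
Suppose that $u\in H^2$ is not of the form $L\beta$ with $\beta\in\dot H^1$. There are a ball $B$ and a constant $C$ such that every solution of \eqref{eq:main} satisfies $1\le\inf_B\psi\le C\lambda^{-1/3}$. In particular, there is no solution for $\lambda>C^3$.
\end{Th}

Section \ref{S:prel} contains the function spaces and the linear estimates. Section \ref{S:eps} solves the rescaled system near one profile, uniformly in $\e$. The four theorems are proved in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prel}

\subsection{Weighted spaces}
Let $B_\rho=\{|x|<\rho\}$, $S_0=B_2$, and $S_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\ge1$. Let $S_j^*$ be the interior of $\bigcup_{|i-j|\le1}S_i$. For $\e\in[0,1]$ put
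\[
\omega=\omega_\e=\e+\langle x\rangle^{-1},\qquad w_j=\e+2^{-j},
\]
so that $\omega$ is comparable to $w_j$ on $S_j^*$. We use the Lorentz space $L^{3,2}=(L^2,L^4)_{2/3,2}$, which is reflexive and satisfies (see \cite{ONeil})
\begin{equation}\label{eq:lor}
\|f\|_{L^{3,2}}^2\le C\|f\|_{L^2}\|f\|_{L^6},\qquad
\sup_x\int\frac{|f(y)h(y)|}{|x-y|}\,dy\le C\|f\|_{L^{3,2}}\|h\|_{L^{3,2}} .
\end{equation}
Define Banach spaces of tensors $X_\e$ and $Y_\e$ by the norms
\begin{align*}
\|A\|_{X_\e}^2&=\sum_j\Big(w_j^{-7}\|A\|_{L^2(S_j)}^2+w_j^{-8}\|A\|_{L^{3,2}(S_j)}^2\Big),\\
\|u\|_{Y_\e}^2&=\sum_j\Big(w_j^{7}\|u\|_{L^2(S_j)}^2+w_j^{6}\|u\|_{L^{3,2}(S_j)}^2\Big).
\end{align*}
The space $C_c^\infty$ is dense in both. Multiplication by $\omega^{-7}$ is an isomorphism $X_\e\to Y_\e$, with bounds independent of $\e$. For $\e>0$ the spaces, as sets, do not depend on $\e$. As $\e$ decreases, $\|A\|_{X_\e}$ increases and $\|u\|_{Y_\e}$ decreases. In particular $X_0\subset X_\e$.

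By \eqref{eq:lor} and the Sobolev inequality, $\|u\|_{L^{3,2}(S_j)}\le C\|u\|_{H^1(S_j)}$ uniformly in $j$. Hence $H^1\subset Y_1$ continuously, and
\begin{gather}
\|u\|_{Y_\e}\le C_*\big(\|u\|_{Y_0}+\e^3\|u\|_{H^1}\big),\label{eq:Y}\\
\|u\|_{Y_0}\le C\rho^{-3}\|u\|_{H^1}\quad\text{if $u=0$ on $B_\rho$ and $\rho\ge1$.}\label{eq:far}
\end{gather}
We call a family of functions $h$ \emph{dyadically equicontinuous} if the functions $h(2^j\,\cdot)$ on $2^{-j}S_j^*$ have a modulus of continuity independent of $h$ and $j$.

\subsection{Potentials and Harnack's inequality}
Let $G=(-8\Delta)^{-1}$, with kernel $(32\pi|x-y|)^{-1}$.

\begin{Lem}\label{lem:pot}
Fix $\bar\e\in[0,1]$ and $A\in X_{\bar\e}$. Consider all $\e\in[\bar\e,1]$, all $k$ with $\|k\|_{X_\e}\le1$, and all functions $f$ with $|f|\le\omega^{-7}|A||k|$. Then, with a universal constant,
\begin{equation}\label{eq:pot}
\|f\|_{L^1}+\|\omega^{-1}Gf\|_{L^\infty}+\|G(f/\omega)\|_{L^\infty}\le C\|A\|_{X_\e}.
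\end{equation}
The functions $Gf$ and $G(f/\omega)$ form a relatively compact subset of $C_0$. The functions $\omega^{-1}Gf$ and $G(f/\omega)$ are dyadically equicontinuous.
\end{Lem}

\begin{proof}
The $L^1$ bound is the Cauchy--Schwarz inequality. Let $x\in S_i$. If $y\in S_j$ and $|i-j|\ge2$, then $|x-y|^{-1}\le2\min\{w_i,w_j\}$, so these sets are controlled by the $L^1$ bound. By \eqref{eq:lor}, the sets with $|i-j|\le1$ contribute at most $Cw_i\|A\|_{X_\e}$ to $G|f|(x)$, and at most $C\|A\|_{X_\e}$ to $G(|f|/\omega)(x)$. This gives \eqref{eq:pot}.

Next, write $A=A'+A''$, with $A'$ bounded and compactly supported and $A''$ small in $X_{\bar\e}$. Split $f=f'+f''$ accordingly. By \eqref{eq:pot}, the contribution of $f''$ is uniformly small. The functions $f'$ and $f'/\omega$ are bounded in $L^3$ and have a fixed compact support. Their potentials are therefore bounded in $C^{1/2}$, are $O(|x|^{-1})$, and have gradients $O(|x|^{-2})$ at infinity. The remaining assertions follow.
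\end{proof}

\begin{Lem}\label{lem:lin}
Let $A\in X_\e$ and $0\le W\le\omega^{-8}|A|^2$. The operator $z\mapsto z+G(Wz)$ is invertible on $C_b$ and on $\omega C_b$, and the inverses are bounded in terms of $\|A\|_{X_\e}$ only. The solution of $\chi+G(W\chi)=1$ satisfies $e^{-GW}\le\chi\le1$.
\end{Lem}

\begin{proof}
If $z\in C_0$ and $(-8\Delta+W)z\ge0$, then $z$ is superharmonic on $\{z<0\}$, so $z\ge0$. By Lemma \ref{lem:pot}, $z\mapsto G(Wz)$ is compact from $C_b$ to $C_0$. This maximum principle and the Fredholm alternative give invertibility on $C_b$.

If $z+G(Wz)=h\ge0$, then $h-z\in C_0$ and $(-8\Delta+W)(h-z)=Wh$. Thus $0\le h-z\le G(Wh)$. For general $h$ we obtain $|z|\le|h|+G(W|h|)$, and \eqref{eq:pot} gives both bounds. Finally,
\[
(-8\Delta+W)e^{-GW}=-8|\nabla GW|^2e^{-GW}\le0,
\]
so $\chi\ge e^{-GW}$ by the maximum principle.
\end{proof}

The next estimate is what makes the limit $\e\to0$ possible.

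\begin{Prop}[Harnack bound]\label{pr:harnack}
Let $\e\ge0$, and let $\psi$ be positive and continuous with $\psi=\e+G(|A|^2\psi^{-7})$. Let $\rho\ge1$ and $\mu=\inf_{B_\rho}\psi$. Then
\[
\int_{B_\rho}|A|^2\psi^{-7}\le64\pi\rho\,\mu,\qquad
\int_{B_\rho}|A|^{1/4}\le C_\rho\,\mu,\qquad
\psi\ge\max\{\e,\mu\langle x\rangle^{-1}\},
\]
where $C_\rho$ depends only on $\rho$.
\end{Prop}

\begin{proof}
The first inequality follows from the lower bound on the kernel of $G$ in $B_\rho\times B_\rho$. Since $\psi$ is positive and superharmonic, the mean value inequality gives the weak Harnack inequality $\int_{B_\rho}\psi\le|B_{2\rho}|\mu$. By H\"older's inequality,
\[
\Big(\int_{B_\rho}|A|^{1/4}\Big)^8\le\int_{B_\rho}|A|^2\psi^{-7}\,\Big(\int_{B_\rho}\psi\Big)^7\le C\mu^8 .
\]
For the last inequality, compare $\psi$ with $\mu\rho/|x|$ outside $B_\rho$.
\end{proof}

\subsection{The momentum constraint}
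We use the following Korn inequality \cite{Res,Dain}. On a bounded connected Lipschitz domain $\Omega\subset\R^3$,
\begin{equation}\label{eq:korn}
\inf_V\|\beta-V\|_{H^1(\Omega)}\le C\|L\beta\|_{L^2(\Omega)},
\end{equation}
where $V$ ranges over the conformal Killing fields of $\R^3$. For $\beta\in C_c^\infty$, integration by parts gives $\|L\beta\|_{L^2}^2\ge2\|\nabla\beta\|_{L^2}^2$.

\begin{Lem}\label{lem:reg}
Let $\Omega$ be as above and $\Omega'\Subset\Omega$. Suppose that $\dv A=0$ and $nA+f=L\beta$ in $\Omega$, where $\beta\in H^1(\Omega)$, $n$ is uniformly continuous, and $\Lambda^{-1}\le n\le\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item For $E=L^{3,2}$, or $E=L^q$ with $2\le q<\infty$,
\[
\|A\|_{E(\Omega')}\le C\big(\|A\|_{L^2(\Omega)}+\|f\|_{E(\Omega)}\big).
\]
The constant depends on $n$ only through $\Lambda$ and its modulus of continuity.
\item Consider a family of such solutions with $n=2\chi\psi^{-7}$, where $\psi,\chi$ solve the first two equations of \eqref{eq:main}. Assume that $\psi,\chi$ are equicontinuous and uniformly bounded above and below by positive constants, that $A$ is bounded in $L^2$, and that $f$ is bounded in $C^{1/2}$. Then $A$ is bounded in $C^{1/2}(\Omega')$ and $\psi,\chi$ are bounded in $C^2(\Omega')$. If $f$ is smooth, so are $\psi,\chi,\beta$.
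\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:korn} we may assume that $\|\beta\|_{H^1}\le C\|L\beta\|_{L^2}$. The system $\dv(n^{-1}L\beta)=\dv(n^{-1}f)$ satisfies the Legendre--Hadamard condition. The case $E=L^q$ is the interior $W^{1,q}$ estimate for such systems with continuous coefficients \cite[Chapter 7]{GM}.

For $E=L^{3,2}$, write $\beta=\beta_1+\beta_2$, where $\beta_1\in H_0^1(\Omega)$ solves the same system. The linear map $f\mapsto\nabla\beta_1|_{\Omega'}$ is bounded on $L^2$ and on $L^4$, hence on $L^{3,2}$. The field $\beta_2$ solves the homogeneous system, so the $W^{1,4}$ estimate applies to it.

For (b), take $q=8$ in (a). The scalar equations then bound $\psi,\chi$ in $W^{2,4}_{\rm loc}\subset C^1_{\rm loc}$. Schauder estimates \cite[Chapter 5]{GM} give the rest.
\end{proof}

Let $\cD_\e$ be the Hilbert space of TT tensors in $L^2(\omega^{-7}dx)$, and let $\cT_\e=\cD_\e\cap X_\e$ with the norm of $X_\e$. Note that $\cD_0\subset\cD_\e$ and $\cT_0\subset\cT_\e$.

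These spaces are nontrivial. The $L^2$-orthogonal projection $\Pi$ onto TT tensors has symbol
\[
h\mapsto\pi h\pi-\tfrac12\tr(\pi h)\pi,\qquad \pi=I-|\xi|^{-2}\xi\otimes\xi .
\]
Hence $Q=\Delta^2\Pi$ is a nonzero symmetric differential operator, and it maps $C_c^\infty$ to compactly supported TT tensors.

We call $f\in Y_\e$ \emph{longitudinal} if $\int f\cdot\sigma=0$ for all $\sigma\in\cD_\e$. By duality, such an $f$ is a limit in $L^2(\omega^7dx)$ of tensors $L\beta$ with $\beta\in C_c^\infty$. By \eqref{eq:korn}, on every ball it equals $L\beta$ for some $\beta\in H^1$. For $\e>0$, being longitudinal means that $f=L\beta$ with $\beta\in\dot H^1$.

\begin{Lem}\label{lem:proj}
\begin{enumerate}[label=(\alph*)]
\item Let $\Lambda^{-1}\le n\omega^7\le\Lambda$, with $n\omega^7$ in a dyadically equicontinuous family. For $f\in Y_\e$ there is a unique $P_nf\in\cT_\e$ such that $nP_nf-f$ is longitudinal. Moreover $\|P_nf\|_{X_\e}\le C\|f\|_{Y_\e}$, where $C$ depends only on $\Lambda$ and the family.
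\item Every longitudinal $f\in Y_0$ is a limit in $Y_0$ of tensors $L\beta_j\in Y_1$, with $\beta_j\in H^1$ compactly supported.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The Riesz theorem gives a unique $A\in\cD_\e$ with $\int nA\cdot\sigma=\int f\cdot\sigma$ for all $\sigma\in\cD_\e$. It satisfies $\|\omega^{-7/2}A\|_{L^2}\le C\|\omega^{7/2}f\|_{L^2}$. As above, $nA-f$ has the form $L\beta$ on every ball. Apply Lemma \ref{lem:reg}(a) on $2^{-j}S_j^*$ with the coefficient $w_j^7n(2^j\,\cdot)$. This yields
\[
\|A\|_{L^{3,2}(S_j)}\le C\big(2^{-j/2}\|A\|_{L^2(S_j^*)}+w_j^7\|f\|_{L^{3,2}(S_j^*)}\big).
\]
Multiply by $w_j^{-4}$, use $2^{-j}\le w_j$, square, and sum over $j$.

(b) Write $f=L\beta$ on $B_{2^{j+1}}$. After subtracting a conformal Killing field, \eqref{eq:korn} and the Sobolev inequality give
\[
2^{-j}\|\beta\|_{L^2(S_j)}+\|\beta\|_{L^6(S_j)}\le C\|f\|_{L^2(S_j)} .
\]
Let $\beta_j=\zeta(2^{-j}\,\cdot)\beta$, where $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$, and $\zeta=1$ on $B_1$. Then $|f-L\beta_j|\le|f|1_{\{|x|\ge2^j\}}+C2^{-j}|\beta|1_{S_j}$. By \eqref{eq:lor}, the $Y_0$ norm of the last term is at most $C2^{-7j/2}\|f\|_{L^2(S_j)}$. Both terms therefore tend to $0$ in $Y_0$.
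\end{proof}

The kernel of $P_n$ consists of the longitudinal tensors, and $P_n(nk)=k$ for $k\in\cT_\e$. Since $\int f\cdot P_nf=\int n|P_nf|^2$, a tensor $f\in Y_\e$ is longitudinal as soon as it annihilates $\cT_\e$.

\section{$\e$-approximations}\label{S:eps}

The purpose of this section is to produce upper branches near a single profile.

\begin{Prop}\label{pr:main}
There are $U\in C_c^\infty\setminus\{0\}$, $\e_0\in(0,1]$ and $\delta,c>0$ with the following property. If $u\in H^2$, $0<\e_1\le\e_0$ and $\|u-U\|_{Y_{\e_1}}\le\delta$, then $u$ has an upper branch on $(0,\e_1^3]$, along which $m_\lambda\ge c\lambda^{-1/3}$.
\end{Prop}

Put $\lambda=\e^3$, and rename $(\e\psi,\chi,\e^4A,\e^{-3}\beta)$ as $(\psi,\chi,A,\beta)$. To solve \eqref{eq:main}, it is enough to solve
\begin{gather}
-8\Delta\psi=|A|^2\psi^{-7},\quad \psi-\e\in C_0,\qquad
8\Delta\chi=7|A|^2\psi^{-8}\chi,\quad \chi-1\in C_0,\label{eq:scalar}\\
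A\in\cT_\e,\qquad 2\chi\psi^{-7}A+u\ \text{ is longitudinal.}\label{eq:vector}
\end{gather}
These equations also make sense for $\e=0$. We first solve \eqref{eq:scalar} for given $A$.

\begin{Lem}\label{lem:lich}
Let $\e\in[0,1]$ and $A\in X_\e$, with $A\ne0$ if $\e=0$.
\begin{enumerate}[label=(\alph*)]
\item Problem \eqref{eq:scalar} has a unique positive solution $\psi_\e[A],\chi_\e[A]$. The functions $\psi_\e[A]/\omega$ and $\chi_\e[A]$ are bounded above and below by positive constants. As elements of $C_b$, they depend analytically on $A$.
\item For $A_*\in X_0\setminus\{0\}$ there is $r_0>0$ such that, on $\{\|A-A_*\|_{X_\e}\le r_0\}$, these bounds are uniform in $A$ and $\e$. So are the bounds on the first two derivatives with respect to $A$.
\item If $A\in X_0\setminus\{0\}$, then $\psi_\e[A]/\omega_\e$ and $\chi_\e[A]$, for $\e\in[0,1]$, are dyadically equicontinuous. As $\e\to0$, $\psi_\e[A]\to\psi_0[A]$ and $\chi_\e[A]\to\chi_0[A]$ uniformly.
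\end{enumerate}
\end{Lem}

\begin{proof}
If $\psi_1,\psi_2$ are positive solutions, then $\psi_1-\psi_2\in C_0$ is superharmonic wherever it is negative. This proves uniqueness. For $\e>0$, Lemma \ref{lem:pot} shows that $v\mapsto G(|A|^2(\e+v)^{-7})$ is a continuous map of $\{v\in C_0:v\ge0\}$ into a compact subset of itself. Schauder's theorem gives a solution $\psi=\e+v$.

For $A\ne0$, choose $\rho\ge1$ with $\int_{B_\rho}|A|^{1/4}>0$. Proposition \ref{pr:harnack} gives $\psi\ge c\,\omega$, and then \eqref{eq:pot} gives $\psi\le C\omega$. The constants depend only on $\rho$, a lower bound for this integral, and an upper bound for $\|A\|_{X_\e}$. In particular, they are uniform in the situation of (b) if $r_0$ is small.

If $A\in X_0\setminus\{0\}$, the functions $\psi_\e[A]-\e$ are thus relatively compact in $C_0$ by Lemma \ref{lem:pot}. Any limit as $\e\to0$ is comparable to $\omega_0$ and solves the equation with $\e=0$. This gives existence for $\e=0$ and, by uniqueness, convergence.

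Put $W=7|A|^2\psi^{-8}$. Lemma \ref{lem:lin} provides $\chi$ and its bounds. The same compactness argument, applied to $1-\chi=G(W\chi)$, gives the convergence of $\chi_\e[A]$. Dyadic equicontinuity follows from Lemma \ref{lem:pot}.

Finally, $z=\psi/\omega$ and $\chi$ solve
\[
z-\omega^{-1}\big(\e+G(|A|^2\omega^{-7}z^{-7})\big)=0,\qquad
\chi+7G(|A|^2\omega^{-8}z^{-8}\chi)=1 .
\]
By \eqref{eq:pot}, the left-hand sides are analytic maps on $X_\e\times\{z\in C_b:\inf z>0\}\times C_b$. Their derivatives are bounded in terms of $\|A\|_{X_\e}$, $\inf z$ and $\|\chi\|_{L^\infty}$. The derivative in $(z,\chi)$ is triangular, and Lemma \ref{lem:lin} bounds its inverse. The analytic implicit function theorem completes the proof.
\end{proof}

Define
\[
n_\e[A]=2\chi_\e[A]\,\psi_\e[A]^{-7},\qquad \cM_\e(A)=\int|A|^2\psi_\e[A]^{-7}.
\]
The mass of the corresponding solution of \eqref{eq:main} is $\cM_\e(A)/(16\pi\e)$. For $A\in X_0\setminus\{0\}$ and $f\in Y_1$, dominated convergence in the sum defining the norm gives
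\begin{equation}\label{eq:limit}
\lim_{\e\to0}\|n_\e[A]A+f\|_{Y_\e}=\|n_0[A]A+f\|_{Y_0}.
\end{equation}

A dot will denote the derivative at $A$ in the direction $k\in X_\e$. With $W=7|A|^2\psi^{-8}$, the functions $\dot\psi,\dot\chi\in C_0$ solve
\begin{equation}\label{eq:dot}
(-8\Delta+W)\dot\psi=2\psi^{-7}A\cdot k,\qquad
(-8\Delta+W)\dot\chi=-14\psi^{-8}\chi\,A\cdot k+56|A|^2\psi^{-9}\chi\dot\psi .
\end{equation}
Let $f=2\psi^{-7}A\cdot k-W\dot\psi$. Then $\dot\psi=Gf$ and $\cM_\e'(A)k=\int f$. Since $1=\chi+G(W\chi)$ and $G$ is symmetric, $\int f=\int\chi(f+W\dot\psi)$. Therefore
\begin{equation}\label{eq:grad}
\cM_\e'(A)k=\int n_\e[A]\,A\cdot k .
\end{equation}
So \eqref{eq:vector} says that $A$ is a critical point of $\cM_\e(A)+\int u\cdot A$ on $\cT_\e$.

\begin{Lem}\label{lem:cpt}
Fix $A\in X_0\setminus\{0\}$. Suppose that either $\e_i=\e$ for all $i$, or $\e_i\to\e=0$. If $\|k_i\|_{X_{\e_i}}\le1$ and $k_i\rightharpoonup k$ in $L^2_{\rm loc}$, then $k\in X_\e$ and $\dot n_{\e_i}(k_i)\to\dot n_\e(k)$ locally uniformly. If $k=0$, then $\|\dot n_{\e_i}(k_i)A\|_{Y_{\e_i}}\to0$. In particular, $k\mapsto\dot n_\e(k)A$ is compact from $X_\e$ to $Y_\e$.
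\end{Lem}

\begin{proof}
Lower semicontinuity on each $S_j$ and Fatou's lemma give $k\in X_\e$. By Lemma \ref{lem:lich}(b), we have $|\dot\psi_i|\le C\omega_{\e_i}$, $|\dot\chi_i|\le C$ and $|\dot n_i|\le C\omega_{\e_i}^{-7}$. By \eqref{eq:dot} and Lemma \ref{lem:pot}, the sequences $\dot\psi_i$ and $\dot\chi_i$ are relatively compact in $C_0$. Their limits solve \eqref{eq:dot} for $\e$ and $k$, and the maximum principle identifies them. This proves the convergence. For the second assertion, note that
\[
\|\dot n_iA1_{\{|x|>\rho\}}\|_{Y_{\e_i}}\le C\|A1_{\{|x|>\rho\}}\|_{X_0},
\]
which tends to $0$ as $\rho\to\infty$, uniformly in $i$.
\end{proof}

For $A\in\cT_0\setminus\{0\}$, let $N(A)\subset\cT_0$ be the null space of the Hessian of $\cM=\cM_0|_{\cT_0\setminus\{0\}}$. By \eqref{eq:grad},
\[
N(A)=\{k\in\cT_0:\ n_0[A]k+\dot n_0(k)A\text{ is longitudinal}\}.
\]

\begin{Lem}\label{lem:nondeg}
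There is $A_*\in\cT_0\setminus\{0\}$ with $N(A_*)=\{0\}$.
\end{Lem}

\begin{proof}
Fix $A_*\neq0$ and put $F(A)=P_{n_0[A_*]}(n_0[A]A)$. Then $N(A)=\ker F'(A)$ for every $A$. By Lemma \ref{lem:cpt}, $F'(A_*)$ is the identity plus a compact operator, so $N(A_*)$ has finite dimension. Choose $A_*$ for which this dimension $d$ is least, and suppose that $d\ge1$.

Let $\pi_*$ be a bounded projection onto the range of $F'(A_*)$. For $A$ near $A_*$, the kernel of $\pi_*F'(A)$ has dimension $d$ and depends smoothly on $A$. It contains $N(A)$, so it equals $N(A)$ by minimality. Thus $N(A)$ has a smooth local basis $k_1(A),\dots,k_d(A)$.

Differentiating $\cM''(A)[k_a(A),h]=0$ in a direction $h'$ gives
\[
\cM'''[h',k_a,h]+\cM''[k_a'h',h]=0\qquad\text{for all }h,h'\in\cT_0 .
\]
The choice $h=k_b$ shows that $\cM'''[\,\cdot\,,k_a,k_b]=0$. The choice $h'=k_b$ then shows that $k_a'k_b\in N(A)$. Write $k_a'k_b=\sum_c\Gamma_{ab}^c(A)k_c$, and solve the ordinary differential equations
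\[
\frac{dA}{dt}=\sum_ay^ak_a(A),\qquad \frac{dy^c}{dt}=-\sum_{a,b}\Gamma^c_{ab}(A)y^ay^b,
\]
with $A(0)=A_*$ and $y(0)\ne0$. The solution satisfies $d^2A/dt^2=0$. Hence $A(t)=A_*+tk$ with $k\ne0$, and $k\in N(A_*+tk)$ for small $t$.

It follows that $t\mapsto\cM(A_*+tk)$ is affine near $t=0$. Replacing $k$ by $-k$ if necessary, we have $A_*+tk\ne0$ for all $t\ge0$. By analyticity, the function is affine on $[0,\infty)$. On the other hand, uniqueness gives $\psi_0[tA]=t^{1/4}\psi_0[A]$ for $t>0$, so $\cM$ is positively homogeneous of degree $1/4$. Thus
\[
t^{-1/4}\cM(A_*+tk)=\cM(k+A_*/t)\to\cM(k)\in(0,\infty)\qquad\text{as }t\to\infty .
\]
No affine function has this growth, so $d=0$.
\end{proof}

Fix such an $A_*$. Let $P_\e:Y_\e\to\cT_\e$ be the operator of Lemma \ref{lem:proj} with $n=n_\e[A_*]$. It is bounded uniformly in $\e$ by Lemma \ref{lem:lich}. Put
\[
F_\e(A)=P_\e(n_\e[A]A),
\]
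so that \eqref{eq:vector} becomes $F_\e(A)=-P_\e u$.

\begin{Lem}\label{lem:inv}
There is $\e_0>0$ such that $F_\e'(A_*)$ is invertible on $\cT_\e$ for $0\le\e\le\e_0$, with uniformly bounded inverse.
\end{Lem}

\begin{proof}
We have $F_\e'(A_*)k=k+P_\e(\dot n_\e(k)A_*)$, which is the identity plus a compact operator. It is therefore enough to bound it from below. If this fails for every $\e_0$, there are $\e_i\to0$ and $k_i\in\cT_{\e_i}$ with $\|k_i\|_{X_{\e_i}}=1$ and $\|F_{\e_i}'(A_*)k_i\|_{X_{\e_i}}\to0$. Along a subsequence, $k_i\rightharpoonup k\in\cT_0$ in $L^2_{\rm loc}$.

Let $\sigma\in\cD_0\subset\cD_{\e_i}$. Then
\[
\int\big(n_{\e_i}[A_*]k_i+\dot n_{\e_i}(k_i)A_*\big)\cdot\sigma=\int n_{\e_i}[A_*]\,\big(F_{\e_i}'(A_*)k_i\big)\cdot\sigma\longrightarrow0 .
\]
On the left, the region $|x|>\rho$ contributes at most $C\|\omega_0^{-7/2}\sigma\|_{L^2(|x|>\rho)}$, uniformly in $i$. On $B_\rho$ we can pass to the limit by Lemmas \ref{lem:lich}(c) and \ref{lem:cpt}. Hence $k\in N(A_*)$, so $k=0$. Lemma \ref{lem:cpt} now gives $\|k_i\|_{X_{\e_i}}\to0$, a contradiction.
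\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
There are four steps.

\textbf{Step 1: existence.}
Let $\cB_\e(r)=\{A\in\cT_\e:\|A-A_*\|_{X_\e}\le r\}$. By Lemma \ref{lem:lich}(b), $F_\e''$ is uniformly bounded on $\cB_\e(r_0)$. By Lemma \ref{lem:inv} and the contraction principle, there are $r_1\in(0,r_0]$ and $\delta,C>0$, independent of $\e\in[0,\e_0]$, with two properties. First,
\begin{equation}\label{eq:lip}
\|A-A'\|_{X_\e}\le C\|F_\e(A)-F_\e(A')\|_{X_\e}\qquad\text{for }A,A'\in\cB_\e(r_1).
\end{equation}
Second, $F_\e(A)=-P_\e u$ has a solution in $\cB_\e(r_1/2)$ whenever $\|n_\e[A_*]A_*+u\|_{Y_\e}\le3\delta$.

Choose $U\in C_c^\infty\setminus\{0\}$ with $\|n_0[A_*]A_*+U\|_{Y_0}<\delta$. By \eqref{eq:limit}, after decreasing $\e_0$ we have $\|n_\e[A_*]A_*+U\|_{Y_\e}\le2\delta$ for all $\e\le\e_0$.

Now let $u$ and $\e_1$ be as in the statement. Since the $Y_\e$ norms are monotone, we obtain a solution $A_\e\in\cB_\e(r_1/2)$ of \eqref{eq:vector} for every $\e\in[0,\e_1]$. On $\cB_\e(r_0)$, the integral $\int_{B_\rho}|A|^{1/4}$ is bounded below and $\psi\le C$. Hence $\cM_\e(A_\e)\ge c>0$, which is the asserted bound on the mass.

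\textbf{Step 2: continuity.}
Let $\e>0$ and $\e'\to\e$. Then $A_\e\in\cB_{\e'}(r_1)$ eventually, and $n_\e[A_\e]A_\e+u\in\ker P_{\e'}$. By \eqref{eq:lip},
\[
\|A_{\e'}-A_\e\|_{X_{\e'}}\le C\big\|(n_{\e'}[A_\e]-n_\e[A_\e])A_\e\big\|_{Y_{\e'}} .
\]
The right-hand side tends to $0$, because $\psi_\e[A]=\e\psi_1[\e^{-4}A]$ and $\chi_\e[A]=\chi_1[\e^{-4}A]$. The same formulas give the continuity of $\psi$ and $\chi$. That of $\beta$ follows from $L\beta=n_\e[A_\e]A_\e+u$.

\textbf{Step 3: the limit $\e\to0$.}
The tensor $Z=n_0[A_0]A_0+u\in Y_0$ is longitudinal. Let $L\beta_j\to Z$ as in Lemma \ref{lem:proj}(b). We have $A_0\in\cB_\e(r_1)$ and $P_\e L\beta_j=0$ for every $\e$. Thus \eqref{eq:lip} and \eqref{eq:limit} give
\[
\limsup_{\e\to0}\|A_\e-A_0\|_{X_\e}\le C\lim_{\e\to0}\|n_\e[A_0]A_0+u-L\beta_j\|_{Y_\e}=C\|Z-L\beta_j\|_{Y_0}.
\]
Letting $j\to\infty$, we find that $\|A_\e-A_0\|_{X_\e}\to0$. In particular $A_\e\to A_0$ in $L^2$.

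By Lemma \ref{lem:lich}(b) and (c), $\psi_\e[A_\e]\to\Psi:=\psi_0[A_0]$ and $\chi_\e[A_\e]\to\chi_0[A_0]$ uniformly. By the same lemma and dominated convergence, $\cM_\e(A_\e)\to\cM_0(A_0)>0$. Since $\Psi=G(|A_0|^2\Psi^{-7})$,
\[
8\int|\nabla\Psi|^2=\int|A_0|^2\Psi^{-6}\le\|\Psi\|_{L^\infty}\cM_0(A_0)<\infty .
\]
This proves (U1) and (U2).

\textbf{Step 4: trapped spheres.}
The sphere $|x|=r$ has mean curvature $\psi^{-2}(2/r+4\partial_r\log\psi)$ in the metric $\widehat g$. Since $\tr K=0$, the trace of $K$ along the sphere has modulus at most $|K|_{\widehat g}=\psi^{-6}|A|$. Therefore
\begin{equation}\label{eq:theta}
\big|r\psi^2\theta^+-2-4r\partial_r\log\psi\big|\le r\psi^{-4}|A| .
\end{equation}
The quantities $r\partial_r\log\psi$ and $r\psi^{-4}|A|$ are unchanged by the rescaling that led to \eqref{eq:scalar}.

On $\{1/2<|y|<4\}$, consider
\[
\Psi_j=2^j\Psi(2^jy),\qquad \chi_j=\chi_0[A_0](2^jy),\qquad \widetilde A_j=2^{5j}A_0(2^jy),\qquad u_j=2^{-2j}u(2^jy).
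\]
They satisfy the equations of Lemma \ref{lem:reg}(b) with $f=u_j$. We have $\chi_j\to1$ uniformly, $\widetilde A_j\to0$ in $L^2$ because $A_0\in X_0$, and $u_j\to0$ in $C^{1/2}$ because $u\in H^2$. Moreover $\Psi_j\to\cM_0(A_0)/(32\pi|y|)$ uniformly. To see this, split $A_0$ into its parts inside and outside a large ball, and apply \eqref{eq:pot} to the second.

By Lemma \ref{lem:reg}(b), near $|y|=1$ the functions $\Psi_j$ converge in $C^1$ and $\widetilde A_j\to0$ uniformly. Consequently, uniformly on $|x|=r=2^j$,
\[
2+4r\partial_r\log\Psi+r\Psi^{-4}|A_0|\longrightarrow-2\qquad\text{as }j\to\infty .
\]
Fix a sphere on which this expression is below $-1$. By Step 3 and Lemma \ref{lem:reg}(b), $\psi_\e[A_\e]\to\Psi$ in $C^1$ and $A_\e\to A_0$ uniformly near that sphere. Now \eqref{eq:theta} gives (U3).
\end{proof}

\section{Proof of the main results}\label{S:proofs}

We shall use three symmetries of \eqref{eq:main}. Multiplying $u$ by a positive constant reparametrizes $\lambda$. Adding $L\beta_0$ to $u$, with $\beta_0\in C_c^\infty$, adds $\lambda\beta_0$ to $\beta$. Finally, if $(\psi,\chi,\beta)$ is a solution for $u$, then its composition with $y\mapsto p+ry$ is a solution for $r\,u(p+r\,\cdot)$. All three preserve the existence of an upper branch, and translations preserve the mass.

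\begin{proof}[Proof of Theorem \ref{th:main}]
For (i), take $\e=1$ and let $P$ be the operator of Lemma \ref{lem:proj} with $n\equiv2$. The map $A\mapsto P(n_1[A]A)$ is analytic on $\cT_1$ and vanishes at $0$, where its derivative is the identity. If $\lambda\|u\|_{H^1}$ is small, the inverse function theorem gives a solution of $P(n_1[A]A)=-\lambda Pu$ with $\|A\|_{X_1}\le C\lambda\|u\|_{H^1}$. The stated bounds follow from \eqref{eq:pot}, since $\psi\ge1$ and $0<\chi\le1$.

Let $U,\e_0,\delta,c$ be as in Proposition \ref{pr:main}, and $C_*$ as in \eqref{eq:Y}. For an integer $\ell\ge1$, let $\cO_\ell$ be the set of $u\in H^s$ for which there are $p\in\R^3$ and $\kappa>0$ with
\begin{equation}\label{eq:O}
\ell\kappa\|U\|_{H^1}<\|u\|_{H^1},\qquad \|\kappa^{-1}u(p+\cdot)-U\|_{Y_0}<\frac{\delta}{2C_*}.
\end{equation}
This set is open, because $H^1\subset Y_0$ continuously.

To prove that it is dense, let $u_0\in C_c^\infty\setminus\{0\}$ and put $u=u_0+\kappa U(\cdot-p)$ with $\kappa=|p|^{-2}$. As $|p|\to\infty$, we have $u\to u_0$ in $H^s$. Moreover $u_0(p+\cdot)$ eventually vanishes on $B_{|p|/2}$, so \eqref{eq:far} gives
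\[
\|\kappa^{-1}u(p+\cdot)-U\|_{Y_0}=\kappa^{-1}\|u_0(p+\cdot)\|_{Y_0}\le C|p|^{-1}\|u_0\|_{H^1}\longrightarrow0 .
\]
Thus $u\in\cO_\ell$ for large $|p|$.

Now let $u\in\cO_\ell$, with $p,\kappa$ as in \eqref{eq:O}. Put
\[
v=\kappa^{-1}u(p+\cdot),\qquad \lambda_1=\eta/\|u\|_{H^1},\qquad \e_1=(\kappa\lambda_1)^{1/3}.
\]
Then $\e_1^3<\eta/(\ell\|U\|_{H^1})$, and \eqref{eq:Y} gives
\[
\|v-U\|_{Y_{\e_1}}\le\frac\delta2+C_*\e_1^3\big(\|v\|_{H^1}+\|U\|_{H^1}\big)\le\frac\delta2+2C_*\eta .
\]
Choose $\eta\le\min\{\delta/(4C_*),\,\e_0^3\|U\|_{H^1}\}$, which does not depend on $u$, $\ell$ or $s$. Proposition \ref{pr:main} then applies to $v$. Since $\lambda u(p+\cdot)=\kappa\lambda v$, the profile $u$ has an upper branch on $(0,\lambda_1]$, along which
\begin{equation}\label{eq:mass}
m_\lambda\ge c(\kappa\lambda)^{-1/3}\ge c\big(\ell\|U\|_{H^1}/\eta\big)^{1/3}.
\end{equation}
For small $\eta$ this exceeds the bound $C\eta^2$ in (i). So (ii) holds with the set $\cO_1$. By Baire's theorem, $\bigcap_\ell\cO_\ell$ is a dense $G_\delta$ subset of $H^s$, also for the Fr\'echet space $H^\infty$. For $u$ in this set, \eqref{eq:mass} holds on some upper branch for every $\ell$. This proves (iii).

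Finally, let $u\in C_c^\infty$, and fix $\lambda$ so small that the sphere in (U3) is outer trapped. The solution is smooth. On $\{1/2<|y|<4\}$, the triple $(\psi(2^jy),\chi(2^jy),2^jA(2^jy))$ solves the equations of Lemma \ref{lem:reg}(b) with $f=0$ for large $j$. It converges to $(1,1,0)$ in $C^0\times C^0\times L^2$. By that lemma and \eqref{eq:theta}, $\theta^+>0$ on $|x|=2^j$ for large $j$.

A smooth compact initial data set whose inner boundary has $\theta^+<0$ and whose outer boundary has $\theta^+>0$ contains a smooth embedded surface with $\theta^+=0$, homologous to the outer boundary \cite[Theorem 3.1]{AM}. We apply this to the region between the two spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
We may assume that $B$ is centred at $0$. Let $a_{ij}+b_{ijk}x^k$ be the first-order Taylor polynomial of $u_0$ there. Choose $\beta_0\in C_c^\infty$ such that, near $0$,
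\[
(\beta_0)_i=\tfrac12a_{ij}x^j+\tfrac14(b_{ijk}+b_{ikj}-b_{jki})x^jx^k .
\]
Then $u_0-L\beta_0=O(|x|^2)$. With $\zeta$ as in the proof of Lemma \ref{lem:proj}, put
\[
u_1=\big(1-\zeta(x/\rho)\big)(u_0-L\beta_0),\qquad u=L\beta_0+u_1+Tr^2U(x/r).
\]
For small $\rho$ and $r$, the difference $u-u_0$ is supported in $B$, and $\|u-u_0\|_{H^3}\le C(\rho^{1/2}+Tr^{1/2})$. Fix $\rho$ small, and consider
\[
v:=T^{-1}r^{-2}(u-L\beta_0)(r\,\cdot)=U+T^{-1}r^{-2}u_1(r\,\cdot).
\]
The tensor $u_1(r\,\cdot)$ is bounded independently of $r$, and is supported where $|y|$ is comparable to $1/r$. Hence
\[
\|r^{-2}u_1(r\,\cdot)\|_{Y_0}^2\le Cr^{-4}\big(r^7r^{-3}+r^6r^{-2}\big)\le C,
\]
where $C$ depends on $u_1$ but not on $r$. Choose $T$ so large that $\|v-U\|_{Y_0}<\delta$, and then choose $r$ small.

This strict inequality persists when $u$ varies in an $H^2$-neighbourhood. By dominated convergence, it implies $\|v-U\|_{Y_{\e_1}}\le\delta$ for some $\e_1\in(0,\e_0]$. Proposition \ref{pr:main} and the three symmetries give the result.
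\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curved}]
Every open subset of a Riemannian $3$-manifold supports nonzero smooth compactly supported TT tensors \cite{Delay}. Fix such a tensor $\sigma$, and a compact connected neighbourhood $D$ of its support. Let $G$ now denote the Green operator of $-8\Delta_g$.

For $\e\in(0,1]$, Schauder's theorem gives a positive solution of $\psi_\e=\e+G(|\sigma|^2\psi_\e^{-7})$, as in Lemma \ref{lem:lich}. The kernel of $G$ is bounded below on $D\times D$, and its integrals over $D$ are bounded above. Hence
\[
\int_D|\sigma|^2\psi_\e^{-7}+\int_D\psi_\e\le C\inf_D\psi_\e .
\]
The H\"older inequality in Proposition \ref{pr:harnack} gives $\psi_\e\ge c>0$ on $D$. The equation then gives $\psi_\e\le C$. Both constants are independent of $\e$.

Let $\chi_\e$ solve $8\Delta_g\chi_\e=7|\sigma|^2\psi_\e^{-8}\chi_\e$ with $\chi_\e\to1$ at infinity. As in Lemma \ref{lem:lin}, it exists and satisfies $0<\chi_\e\le1$. Interior estimates bound all derivatives of $\psi_\e$ and $\chi_\e$ on the support of $\sigma$. Therefore
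\[
u_\e=-2\e^3\chi_\e\psi_\e^{-7}\sigma\longrightarrow0\quad\text{in }C^\infty .
\]
The triple $(\psi_\e/\e,\chi_\e,0)$ solves \eqref{eq:main} with $\lambda u=u_\e$ and $A=\e^{-4}\sigma$. Its conformal factor is at least $c/\e$ on $D$.

On the other hand, for $p>3$, the operators $\Delta_g$ and $\dv L$ are isomorphisms $W^{2,p}_{-1/2}\to L^p_{-5/2}$ \cite{CBIY}. Here the subscript denotes the rate of decay. The system \eqref{eq:main} defines a smooth map of $(\psi-1,\chi-1,\beta)\in W^{2,p}_{-1/2}$ near $0$ and of $u\in C^1$ supported in $D$. At the origin, its derivative in the unknowns is diagonal, with multiples of these operators as entries. The implicit function theorem gives a second solution for small $\e$, which converges uniformly to $(1,1,0)$.
\end{proof}

It remains to prove the bound on the amplitude.

\begin{proof}[Proof of Theorem \ref{th:non}]
By hypothesis $\Pi u\ne0$, so $Qu\ne0$ as a distribution. Hence there is $h\in C_c^\infty$ such that the TT tensor $\sigma=Qh$ satisfies $\int u\cdot\sigma=1$. Let $B=B_\rho$, with $\rho\ge1$, contain its support.

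Any solution satisfies $\psi=1+G(|A|^2\psi^{-7})\ge1$. Also $\chi\le1$, since $\chi$ is subharmonic. Put $\mu=\inf_B\psi$. Using $\int L\beta\cdot\sigma=0$ and Proposition \ref{pr:harnack}, we obtain
\[
\lambda=-\int2\chi\psi^{-7}A\cdot\sigma\le C\Big(\int_B|A|^2\psi^{-7}\Big)^{1/2}\Big(\int_B\psi^{-7}\Big)^{1/2}\le C\mu^{1/2}\mu^{-7/2}=C\mu^{-3}.\qedhere
\]
\end{proof}

\end{document}
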